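\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\def\MZ{{\mathbb{Z}}}
\def\MR{{\mathbb{R}}}
\def\CT{{\mathcal T}}
\def\CG{{\mathcal G}}
\def\eps{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\con}{con}

\title{Hardness and Approximation of Geodesics\\ in Free Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_{r,d}$ be the free solvable group of rank $r\ge2$ and derived length $d\ge2$. Myasnikov, Roman'kov, Ushakov and Vershik proved that the bounded geodesic length problem is NP-complete in $S_{r,2}$ relative to a free basis. We prove that it is NP-complete in every group $S_{r,d}$, relative to every finite generating set. We also show that the difficulty of approximation grows exponentially with $d$. For an absolute constant $\gamma>1$ it is NP-hard to approximate geodesic length within the factor $\gamma^{d-2}$, while the factor $2^{d-2}+\eps$ is achieved in polynomial time. Both bounds are independent of the rank and of the generators. In particular, unless P${}={}$NP, geodesics in $S_{r,d}$ admit a polynomial time approximation scheme if and only if $d=2$.
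\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with finding shortest, or nearly shortest, words for elements of the free solvable groups $S_{r,d}=F/F^{(d)}$, where $F$ is free of rank $r$. For a group $H$ with a finite generating set $Y$, let $l_Y(h)$ be the length of a shortest word in $Y^{\pm1}$ representing $h$. We consider two problems.

\medskip\noindent
{\bf The Bounded Geodesic Length Problem (BGLP):} For a word $w$ and an integer $k$, decide whether $l_Y(w)\le k$.

\medskip\noindent
{\bf Approximation of geodesics within a factor $\alpha$:} For a word $w$, find a word in $Y^{\pm1}$ which equals $w$ in $H$ and has length at most $\alpha\, l_Y(w)$.

\medskip
The group and its generating set are fixed, and hardness always refers to polynomial time many-one reductions. Our results are the following.

\begin{theorem}[Main Theorem]\label{th:main}
There is an absolute constant $\gamma>1$ such that for all $r,d\ge2$ and every finite generating set $Y$ of $S_{r,d}$:
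\begin{enumerate}
\item BGLP in $S_{r,d}$ relative to $Y$ is NP-complete;
\item given $w$ and $k$, it is NP-hard even to distinguish $l_Y(w)\le k$ from $l_Y(w)>\gamma^{d-2}k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:approx}
For all $r,d\ge2$, every finite generating set of $S_{r,d}$ and every $\eps>0$, geodesics can be approximated within the factor $2^{d-2}+\eps$ in deterministic polynomial time.
\end{theorem}

\begin{corollary}
Suppose that P${}\ne{}$NP. For $r,d\ge2$ and any finite generating set, geodesics in $S_{r,d}$ have a polynomial time approximation scheme exactly when $d=2$. For $d\ge3$ the infimum of the factors achievable in polynomial time is $2^{\Theta(d)}$.
\end{corollary}

The description of geodesics in $F/N'$ by paths in the Cayley graph of $F/N$ goes back to Droms, Lewin and Servatius \cite{DLS}; see also Vershik and Dobrynin \cite{VD}. Parry \cite{Parry} had earlier related geodesics in wreath products to the travelling salesman problem. Our starting point is the main theorem of Myasnikov, Roman'kov, Ushakov and Vershik \cite{MRUV}, which is Theorem \ref{th:main} for $d=2$ and a free basis $Y$. Elder and Rechnitzer \cite{ER} then showed that BGLP is polynomially equivalent to finding geodesics.

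Approximation was first considered by Kharlampovich and Mohajeri Moghaddam \cite{KM}. They obtained approximation schemes for certain wreath products, and the factor $2$ for $S_{r,2}$ relative to a free basis. Theorem \ref{th:approx} lowers this factor to $1+\eps$. Sale \cite{Sale} and Vassileva \cite{Vas} proved that the Magnus embedding is a quasi-isometric embedding, which describes lengths in $S_{r,d}$ up to a constant factor. We know of no earlier hardness result for geodesics in $S_{r,d}$ with $d\ge3$.

A change of generators distorts lengths by a constant factor, so neither of our theorems can be transferred from one generating set to another. Moreover, the length formula of \cite{DLS,MRUV} is available only for a free basis. In Section \ref{se:prelim} we replace it by a lemma which uses amenability to cut a word into pieces of bounded diameter at a small relative cost. Section \ref{se:approx} derives Theorem \ref{th:approx} from this lemma. In Section \ref{se:hard} the same lemma shows that lengths of certain elements of $S_{r,d}$ are close to twice the lengths of Steiner trees in $S_{r,d-1}$. We find almost isometric copies of scaled Hamming cubes in $S_{r,2}$. Hard Steiner tree instances in a cube at one level of the derived series then give a cube at the next level, and each such step multiplies the hardness gap by a constant.

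Several ingredients have well-known origins. Encoding points by conjugates of a commutator comes from \cite{MRUV}. The cutting lemma is a form of the shifting technique \cite{HM}, with partitions defined by random orders as in \cite{CKR}. Arora's scheme \cite{Arora} was first applied to geodesics in \cite{KM}. The layout in Section \ref{subsec:metab}, with rows of terminals meeting at junctions, follows the pattern of the classical Steiner tree reductions \cite{GGJ,GJ}; see also \cite{BZ}. The passage from vertex covers to Steiner trees in a cube comes from \cite{DJS}; see \cite{Trev,FGK} for its use in inapproximability.

\section{Preliminaries}\label{se:prelim}

Throughout, $r,d\ge2$, $H=S_{r,d}$, $G=S_{r,d-1}$, and $h\mapsto\bar h$ is the projection $H\to G$. Let $X=\{x_1,\dots,x_r\}$ be a free basis and $Y=Y^{-1}$ a finite generating set of $H$. Both sets also generate $G$. We write $\Gamma_X,\Gamma_Y$ for the Cayley graphs of $G$, and $\rho$ for the metric of $\Gamma_Y$. The letter $C$ denotes positive constants which depend only on $H$ and $Y$ and may change from line to line.

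The word problem in a free solvable group is decidable in polynomial time \cite{MRUV}. In particular, BGLP is in NP. These groups are amenable, and they are residually finite \cite{Gru}.

\subsection{Flows and networks}

A word in $X^{\pm1}$ traces a path from $1$ in $\Gamma_X$. Its \emph{flow} is the integral $1$-chain which counts, with signs, the passages through each edge. Two words have the same flow if and only if they are equal in $H$ \cite{DLS,VD,MRUV}. Thus $h\in H$ is determined by its flow $\pi_h$, and
$$\pi_{hh'}=\pi_h+\bar h\pi_{h'},\qquad \partial\pi_h=\bar h-1 .$$
For a chain $z$, let $|z|_1$ be the sum of the absolute values of its coefficients. For $Q\subseteq G$, let $z|_Q$ be the part of $z$ on the edges $(g,gx_i)$ with origin $g\in Q$.

A \emph{step} is a pair $(g,y)\in G\times Y$, viewed as an edge from $g$ to $g\bar y$. A \emph{network} $W$ is a finite multiset of steps. We denote its size by $|W|$ and the number of components of the underlying undirected graph by $\kappa(W)$. Its flow is
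$$\phi(W)=\sum_{(g,y)\in W}g\pi_y .$$
A \emph{doubled} subgraph of $\Gamma_Y$, in which each step $(g,y)$ comes together with $(g\bar y,y^{-1})$, has flow $0$.

\begin{lemma}\label{le:euler}
\begin{enumerate}
\item For $h\ne1$, the length $l_Y(h)$ is the least size of a connected network $W$ which contains the vertex $1$ and has flow $\pi_h$. From any such $W$ one finds in polynomial time a word of length $|W|$ for $h$.
\item If $\phi(W)=0$, then each component of $W$ is a closed walk.
\end{enumerate}
\end{lemma}

\begin{proof}
The steps of a word for $h$ form a network as in (1). In any network, the coefficient of a vertex in $\partial\phi(W)$ is its indegree minus its outdegree. So Euler's theorem gives (2), and in (1) it gives a walk from $1$ to $\bar h$ which uses each step once. The label of this walk has flow $\pi_h$, hence represents $h$.
\end{proof}

Fix an integer $c\ge1$ such that $l_Y(x_i)\le c$ in $H$ for all $i$, and such that each $\pi_y$, $y\in Y$, satisfies $|\pi_y|_1\le c$ and has all its vertices within distance $c$ of $1$. Writing the $x_i^{\pm1}$ as words in $Y$, we see that \emph{every} chain $z$ is the flow of a network of size at most $c|z|_1$ which lies within distance $c$ of the origins of the edges of $z$.

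\subsection{Steiner trees}\label{subsec:steiner}

For finite $P\subset G$, let $\st(P)$ be the least number of edges of a tree in $\Gamma_Y$ containing $P$.

If $d=2$, then $G=\MZ^r$. In this case we give $\MR^r$ the norm whose unit ball is the convex hull of $\bar Y$, and we let $\St(P)$ be the least length of a polygonal tree in $\MR^r$ containing $P$. Writing $g\in\MZ^r$ as an optimal nonnegative combination of $\bar Y$ and rounding the coefficients gives the first estimate below. Rounding the branch points of a tree then gives the second:
\begin{equation}\label{eq:norm}
\|g\|\le\rho(0,g)\le\|g\|+C,\qquad \St(P)\le\st(P)\le\St(P)+C|P| .
\end{equation}

A finite graph $J$, in $\Gamma_Y$ or in $\MR^r$, \emph{joins} disjoint sets $K_0,\dots,K_n$ if these sets lie in one component of $J\cup\bigcup K_i$ once each $K_i$ is collapsed to a point. (In $\MR^r$ all our sets are closed and polyhedral.) If $J$ is minimal under inclusion, the collapsed graph is a tree whose leaves are among the $K_i$. Call the points of $J\cap\bigcup K_i$ the \emph{feet} of $J$. They cut $J$ into trees, and the $j$th tree has one leaf in each $K_i$ for $i$ in some set $I_j$, where $|I_j|\ge2$. The incidence graph between the indices $i$ and the sets $I_j$ is a tree, so
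\begin{equation}\label{eq:hypertree}
\sum_j(|I_j|-1)=n .
\end{equation}
In particular, a minimal $J$ has at most $2n$ feet and at most $n$ other branch points.

\begin{lemma}\label{le:prune}
Let $K_0,\dots,K_n\subseteq G$ be disjoint, and let $Z_1,\dots,Z_m$ be closed walks in $\Gamma_Y$ of $\rho$-diameter at most $T$. If the intersection graph of the family $\{K_i\}\cup\{Z_j\}$ is connected, then the $K_i$ can be joined by at most $\frac12\sum|Z_j|+3Tn$ edges.
\end{lemma}

\begin{proof}
Take a minimal subtree of the intersection graph containing all the $K_i$. It has at most $n+1$ leaves, so the degrees which exceed $2$ have sum at most $3n$. For each of its edges mark a common vertex of the two sets. If $Z_j$ has degree $2$, connect its marked vertices along the shorter half of $Z_j$. If it has degree $k\ge3$, connect its marked vertices using at most $kT$ edges.
\end{proof}

\subsection{Cutting a network}

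\begin{lemma}\label{le:cut}
For each $\eta\in(0,1)$ there are a number $T=T(\eta)\ge c$ and a finite list of partitions of $G$ with the following property. For every connected network $W$ there are a partition in the list and networks $W_Q$, one for each cell $Q$, such that:
\begin{itemize}
\item[(a)] $\phi(W_Q)=\phi(W)|_Q$, and $W_Q$ contains the steps of $W$ starting in $Q$;
\item[(b)] $Q\cup W_Q$ has diameter at most $T$;
\item[(c)] $\sum_Q|W_Q|\le(1+\eta)|W|$ and $\sum_Q\kappa(W_Q)\le1+\eta|W|$.
\end{itemize}
For each partition one can decide in polynomial time whether two words lie in the same cell. If $d=2$, one can take $T\le C/\eta$.
\end{lemma}

\begin{proof}
Let $B$ be the ball of radius $c$ about $1$, and put $\eta'=\eta/(4c^2)$. We first construct partitions with cells of bounded diameter such that each ball $gB$ is split by at most a fraction $\eta'$ of them. In $\MZ^r$ take all translates of a tiling by cubes of side $\lceil C/\eta\rceil$.

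In general, choose a F\o lner set $\Phi$ for which $\Phi^-=\bigcap_{b\in B}b\Phi$ satisfies $|\Phi^-|\ge(1-\eta')|B\Phi|$. Choose a finite quotient of $G$ into which $B\Phi$ injects. For each linear order on this quotient, let $m(g)$ be the element of $g\Phi$ with the least image, and partition $G$ into the fibres of $m$. Each fibre lies in a translate of $\Phi^{-1}$, and $m$ is computable in polynomial time. For at least a fraction $1-\eta'$ of the orders, the least element of $gB\Phi$ lies in $g\Phi^-$. For these orders $m$ is constant on $gB$.

Call a step $(g,y)$ \emph{bad} if $gB$ is split. By averaging, for some partition the number $N$ of bad steps of $W$ is at most $\eta'|W|$. Let $U_Q$ consist of the steps of $W$ starting in $Q$, and put $z_Q=\phi(W)|_Q-\phi(U_Q)$. Only bad steps contribute to these chains, so $\sum|z_Q|_1\le2cN$. Also, the edges of $z_Q$ start within distance $c$ of $Q$. Obtain $W_Q$ by adding to $U_Q$ a network with flow $z_Q$, of size at most $c|z_Q|_1$, lying within distance $2c$ of $Q$. This gives (a) and (b), and adds at most $2c^2N$ steps in total.

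Finally, deleting the bad steps from $W$ leaves at most $N+1$ components, each inside one cell. Hence $\sum\kappa(W_Q)\le(N+1)+N+2c^2N$, and (c) follows.
\end{proof}

\section{Approximation of geodesics in free solvable groups}\label{se:approx}

In this section we prove Theorem \ref{th:approx} by induction on $d$. The algorithm realizes the flow cell by cell, and then joins the distant parts of its support.

It suffices to achieve the factor $2^{d-2}+C\eps$, where $\eps=1/k$ for a large integer $k$ and $C$ does not depend on $\eps$. Put $R_0=k$. For $0\le i\le k$ define successively
$$s_i=2(R_i+2c),\quad \eta_i=\eps/s_i,\quad T_i=\max\{\lceil T(\eta_i)\rceil,\,kR_i\},\quad R_{i+1}=kT_i .$$
These numbers do not depend on the input.

\subsection{Joining clusters}

Let $w$ be a word in $Y$ representing $h\ne1$, and put $l=l_Y(h)$. Let $P\subset G$ consist of $1$ and the origins of the edges in the support of $\pi_h$. Then $|P|\le cl+1$, and $P$ lies within distance $c$ of an optimal network for $h$. Hence $\st(P)\le Cl$.

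The \emph{$R$-clusters} of a finite set are the classes of the equivalence relation generated by ``distance at most $R$''. Let $n_i+1$ be the number of $R_i$-clusters of $P$, and let $\sigma_i$ be the least number of edges of $\Gamma_Y$ which join them. The $R_i/2$-neighbourhoods of the clusters are disjoint, and if $n_i\ge1$, a tree containing $P$ has length at least $R_i/2$ in each. So $n_i\le Cl/R_i$, and we have
\begin{equation}\label{eq:clusters}
n_i\le C\eps l,\qquad T_in_{i+1}\le C\eps l,\qquad Cl\ge\sigma_0\ge\sigma_1\ge\dots\ge\sigma_{k+1}.
\end{equation}

We use Arora's theorem \cite{Arora}: for a fixed norm on $\MR^r$ and fixed $\eps>0$, one can find in deterministic polynomial time a tree of length at most $(1+\eps)\St(P)$ containing a given finite set $P$.

\begin{lemma}\label{le:join}
Suppose that $d=2$, or that Theorem \ref{th:approx} holds for $G$. For $1\le i\le k$ one can compute in polynomial time a subgraph $J_i$ of $\Gamma_Y$ which joins the $R_i$-clusters, is minimal under inclusion, and has at most $2^{d-2}\sigma_{i-1}+C\eps l$ edges.
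\end{lemma}

\begin{proof}
Minimality is obtained at the end by deleting edges. We may assume that $n_i\ge1$.

{\sc Case I:} $d\ge3$. For each pair of points of $P$ compute a path which is shortest up to the factor $2^{d-3}+\eps$. Use these paths to form a minimum spanning tree on the clusters. A walk around each of the trees of an optimal joining graph breaks into paths between feet. These paths join the clusters and have total length $2\sigma_i$. So our tree has length at most $2(2^{d-3}+\eps)\sigma_i$, which suffices by (\ref{eq:clusters}).

{\sc Case II:} $d=2$. Compute a tree $\CT\supseteq P$ in $\MR^r$ of length at most $\St(P)+C\eps l$. Let $\Omega$ be the closed $T_{i-1}$-neighbourhood of $P$ in the norm. For large $k$ the $T_{i-1}$-neighbourhoods of the $R_i$-clusters are disjoint, so $\CT\not\subseteq\Omega$. Hence each component of $\CT\cap\Omega$ which meets $P$ has length at least $T_{i-1}$, and there are at most $Cl/T_{i-1}$ such components.

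By adding to $\CT\cap\Omega$ at most this many segments, each of length at most $R_{i-1}$, we can put every $R_{i-1}$-cluster inside a single component. A further length $\sigma_{i-1}$ connects all of $P$. Thus $\St(P)\le\len(\CT\cap\Omega)+\sigma_{i-1}+C\eps l$, and so
$$\len(\CT\setminus\Omega)\le\sigma_{i-1}+C\eps l .$$
The closure of $\CT\setminus\Omega$ joins the neighbourhoods of the $R_i$-clusters. Make it minimal, extend its feet to $P$, and round its branch points to $\MZ^r$. Then replace each of its $O(n_i)$ arcs by a geodesic of $\Gamma_Y$, found by breadth-first search. By (\ref{eq:norm}) and (\ref{eq:clusters}) this adds at most $CT_{i-1}n_i\le C\eps l$ to the length.
\end{proof}

\subsection{The approximation algorithm}

\begin{algorithm}\label{al:approx}{\bf(Short words in $S_{r,d}$)}
\\{\sc Input.} A word $w$ in $Y$, representing $h\in H$.
\\{\sc Output.} A word for $h$ of length at most $(2^{d-2}+C\eps)\,l_Y(h)$.
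\\{\sc Computations.}
\begin{itemize}
\item[A.] Test all words of length at most $s_k/\eps$. If some of them represent $h$, output a shortest one and stop.
\item[B.] For each $i=1,\dots,k$ and each partition listed in Lemma \ref{le:cut} for $\eta_i$:
\begin{itemize}
\item[(1)] For each cell $Q$ meeting $P$ fix a point of $P\cap Q$. Among the networks of size at most $2|w|$ which lie within distance $T_i$ of this point and have flow $\pi_h|_Q$, find one, $U_Q$, minimizing $|U_Q|+s_i\kappa(U_Q)$. If there is none, skip the partition.
\item[(2)] Form the sum of the $U_Q$ and add the vertex $1$. While two components are at distance at most $R_i+2c$, connect them by a doubled shortest path. Then discard the components with flow $0$ which do not contain $1$.
\item[(3)] Add the doubled graph $J_i$. Connect each of its feet to the network from (2) by a doubled path of length at most $c$.
\item[(4)] Read off a word by Lemma \ref{le:euler}.
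\end{itemize}
\item[C.] Output the shortest word obtained.
\end{itemize}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{th:approx}]
In (1) only a bounded number of distinct steps are available, so there are polynomially many candidates. The other operations take polynomial time by Lemma \ref{le:join} and the solution of the word problem in $G$ and $H$.

We check that each word obtained represents $h$. After (2) the total flow is $\pi_h$, and distinct components are more than $R_i+2c$ apart. So their flows have disjoint supports. It follows that every component is within distance $c$ of $P$, and that every point of $P$ is within distance $c$ of exactly one component. This component is the same for all points of an $R_i$-cluster. Hence (3) can be carried out, and it produces a connected network with flow $\pi_h$ containing $1$. There are at most $\sum\kappa(U_Q)$ mergers in (2), each costing at most $s_i$. So the size of the final network is at most
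\begin{equation}\label{eq:size}
\sum_Q\bigl(|U_Q|+s_i\kappa(U_Q)\bigr)+2|J_i|+4cn_i .
\end{equation}

It remains to bound (\ref{eq:size}) for one choice of $i$ and of the partition. Because of A we may assume that $s_i\le\eps l$ for all $i$. By (\ref{eq:clusters}) there is $i\in\{1,\dots,k\}$ with
\begin{equation}\label{eq:scale}
\sigma_{i-1}\le\sigma_{i+1}+C\eps l .
\end{equation}
Apply Lemma \ref{le:cut} with $\eta_i$ to an optimal network $W$ for $h$. Call a cell \emph{inner} if it meets $P$, and \emph{outer} otherwise. Let $l_{\rm in}$ and $l_{\rm out}$ be the sums of $|W_Q|$ over the inner and the outer cells. Then $l_{\rm in}+l_{\rm out}\le(1+\eps)l$. The inner networks $W_Q$ are candidates in (1), so the first term of (\ref{eq:size}) is at most
$$l_{\rm in}+s_i(1+\eta_il)\le l_{\rm in}+2\eps l .$$

The outer networks have flow $0$, so their components are closed walks of diameter at most $T_i$. Take those which meet $W$, together with the $T_i$-neighbourhoods of the $R_{i+1}$-clusters. Each of these sets meets $W$, and each step of $W$ lies in one of them. Hence their intersection graph is connected. Apply Lemma \ref{le:prune}, and extend the feet of a minimal joining graph to the clusters. This gives
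$$\sigma_{i+1}\le\tfrac12l_{\rm out}+5T_in_{i+1}\le\tfrac12l_{\rm out}+C\eps l .$$
By Lemma \ref{le:join} and (\ref{eq:scale}), $2|J_i|\le2^{d-2}l_{\rm out}+C\eps l$. So (\ref{eq:size}) is at most
$l_{\rm in}+2^{d-2}l_{\rm out}+C\eps l\le(2^{d-2}+C\eps)l$.
\end{proof}

\section{Hardness of geodesics in free solvable groups}\label{se:hard}

Since BGLP is in NP, only the hardness assertions of the Main Theorem need proof. We first relate lengths to Steiner trees. The case $d=2$, in which the two assertions coincide, is then Theorem \ref{th:metab}, and the case $d\ge3$ is Theorem \ref{th:gap}.

\subsection{From Steiner trees to geodesics}

Fix $a\ne1$ in the abelian kernel of $H\to G$. For $p\in G$ put $a_p=\tilde pa\tilde p^{-1}$, where $\tilde p$ is any lift of $p$. The elements $a_p$ commute, and $a_p$ has flow $p\pi_a$. Fix $c_0$ such that $p\pi_a$ and $q\pi_a$ have disjoint supports whenever $\rho(p,q)>c_0$.

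\begin{proposition}\label{pr:dots}
Let $h=a_{p_1}^{\pm1}\cdots a_{p_n}^{\pm1}$, with $n\ge1$ and arbitrary signs, and let $P=\{1,p_1,\dots,p_n\}$. Then
$$l_Y(h)\le2\st(P)+Cn .$$
If $\rho(p_i,p_j)>c_0$ for all $i\ne j$, then for every $\eta\in(0,1)$
$$2\st(P)\le(1+\eta)\,l_Y(h)+C\,T(\eta)\,n .$$
\end{proposition}

\begin{proof}
For the first inequality, double a Steiner tree for $P$ and attach at each $p_i$ a closed walk spelling $a^{\pm1}$.

For the second, take an optimal network for $h$. The chains $p_i\pi_a$ do not cancel, so the network comes within distance $C$ of each $p_i$. Connect it to $p_i$ by a doubled path, and attach there a closed walk spelling $a^{\mp1}$. The result is a connected network $W\supseteq P$ with $\phi(W)=0$ and $|W|\le l_Y(h)+Cn$. Cut $W$ by Lemma \ref{le:cut}. All the $W_Q$ have flow $0$, so their components are closed walks. Now apply Lemma \ref{le:prune} to the components which meet $W$ and to the one-point subsets of $P$.
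\end{proof}

For $d=2$ we need a version with curves in place of points. For a finite subgraph $K$ of the grid $\Gamma_X\subset\MR^r$, let $\len(K)$ be its length in the norm. Let $\con(K)$ be the infimum of the lengths of polygonal graphs in $\MR^r$ which join the components of $K\cup\{0\}$.

\begin{proposition}\label{pr:grid}
Let $d=2$, let $K$ have $m\ge1$ vertices, and let $k\ge C$ be an integer. Let $h$ be the product of the $a_p^{\pm1}$ over $p\in k^4K\cap k^2\MZ^r$, with arbitrary signs. Then
$$\Bigl|\frac{l_Y(h)}{2k^4}-\len(K)-\con(K)\Bigr|\le\frac{C\,(m+\con(K))}{k}.$$
\end{proposition}

\begin{proof}
Put $\Lambda=\len(K)+\con(K)$ and $P=(K\cup\{0\})\cap k^{-2}\MZ^r$. Then $|P|\le Cmk^2$ and $\St(P)\le\Lambda$. We claim that $\St(P)\ge\Lambda-Cm/k$.

Let $\CT$ be a tree containing $P$. For an edge $e$ of $K$, obtain $e'$ by removing a fraction $1/k$ of $e$ at each end. Choose $\delta=1/(Ck)$ so small that the closed $\delta$-neighbourhoods of the segments $e'$ are disjoint and contain no lattice points, and that those of the components of $K\cup\{0\}$ are disjoint.

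Let $\lambda_e$ be the length of the part of $\CT$ in the neighbourhood of $e'$. Each component of this part which meets $e'$ has length at least $\delta$. Hence the ends of $e'$ become connected after we add at most $\lambda_e/\delta$ segments between consecutive points of $P\cap e'$. These segments have length $\|e\|/k^2$, so
$$(1+C/k)\lambda_e\ge(1-2/k)\|e\| .$$
The closure of the part of $\CT$ outside the $\delta$-neighbourhood of $K\cup\{0\}$ joins the neighbourhoods of the components. By extending feet we see that its length is at least $\con(K)-2m\delta$. Adding these estimates proves the claim.

Now apply (\ref{eq:norm}) and Proposition \ref{pr:dots} to $k^4P$, with $\eta=1/k$ and $T(\eta)\le Ck$. We get
$$l_Y(h)\le2k^4\Lambda+Cmk^2,\qquad (1+1/k)\,l_Y(h)\ge2k^4\Lambda-Cmk^3 .$$
Since $\Lambda\le Cm+\con(K)$, the result follows.
\end{proof}

\subsection{NP-completeness of BGLP in $S_{r,2}$}\label{subsec:metab}

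Here $d=2$. The norm depends on $Y$, so we need a junction which exists for every norm. Let $\Pi\subseteq\MR^r$ be the plane of the first two coordinates. For sets $L_1,\dots,L_j$, write $\St(L_1,\dots,L_j)$ for the infimum of $\St\{p_1,\dots,p_j\}$ over $p_i\in L_i$. Trees are allowed to leave $\Pi$.

For a triangle, $\St\{A_1,A_2,A_3\}=\min_z\sum\|A_i-z\|$. This is a convex function of the vertices, and it is at least half the perimeter. Let $\mu>0$ be the largest Euclidean area of a triangle in $\Pi$ which has a side of norm $1$ and satisfies $\St\le3/2$. By scaling,
\begin{equation}\label{eq:area}
\text{a triangle in $\Pi$ with a side $\ell$ and $\St\le\tfrac32\ell$ has area at most $\mu\ell^2$.}
\end{equation}

\begin{lemma}\label{le:triangle}
A triangle $ABD$ in $\Pi$ with $\|A-B\|=1$ and area $2\mu$ has $\St>2$.
\end{lemma}

\begin{proof}
Suppose that $\St\le2$. If $\St<2$, replace $D$ by $A+\lambda(D-A)$ with $\lambda$ slightly larger than $1/2$. By convexity this contradicts (\ref{eq:area}). So $\St=2$, and $\ell=\|D-A\|\le2$.

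If $\ell\le4/3$, replace $B$ by $A+\lambda(B-A)$, where $\lambda=\ell/(4-2\ell)\le1$. The new triangle has a side $\ell$ and $\St\le(1-\lambda)\ell+2\lambda=\frac32\ell$. By (\ref{eq:area}), $2\lambda\le\ell^2$. This says that $\ell(2-\ell)\ge1$, so $\ell=1$.

If $\ell\ge4/3$, replace $D$ by $A+\lambda(D-A)$, where $\lambda=2/(3\ell-2)\le1$. The new triangle has a side $\lambda\ell$ and $\St\le1+\lambda=\frac32\lambda\ell$. By (\ref{eq:area}), $2\le\lambda\ell^2$. This says that $(\ell-1)(\ell-2)\ge0$, so $\ell=2$.

The same applies to $\|D-B\|$, and the perimeter is at most $4$. Up to interchanging $A$ and $B$, two cases remain.

{\sc Case I:} $\|D-A\|=2$ and $\|D-B\|=1$. The segment between $u=B-A$ and $v=D-B$ then lies on the unit sphere. So the triangle with vertices $0$, $\frac14u+\frac34v$, $\frac34u$ has a side $1$. The distances from its vertices to $\frac14u$ sum to $3/2$, and its area is $\frac9{16}\cdot2\mu>\mu$. This is a contradiction.

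{\sc Case II:} all sides equal $1$. Each median has length at most $1$. The star from the centroid has length at least $2$, so all medians have length $1$. The triangle with vertices $\frac12(B-A)$, $\frac12(D-B)$, $\frac12(A-D)$ has these medians as its sides. The distances from its vertices to $0$ sum to $3/2$, and its area is $\frac34\cdot2\mu>\mu$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{le:junction}
There are four broken lines in $\Pi$, each consisting of a segment and a ray, the rays having distinct directions, such that $\St\ge1$ for any two of them, $\St\ge2$ for any three, and $\St<3$ for all four.
\end{lemma}

\begin{proof}
Translate a triangle realizing $\mu$ so that its vertices are $0$ and $(v\pm u)/2$, where $\|u\|=1$. Consider the triangles with a unit side on one of the lines $\pm v/2+\MR u$ and the third vertex on the other. They have area $2\mu$, and $\St$ tends to infinity as the third vertex recedes. By Lemma \ref{le:triangle}, the infimum of $\St$ over these triangles exceeds $2$.

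This remains true after we shorten $v$ slightly. By convexity the triangle $0,(v\pm u)/2$ then has $\St<3/2$. Together with its reflection in $0$, it shows that the four points $(\pm u\pm v)/2$ have $\St<3$. The two lines are more than $1$ apart, since otherwise one of the triangles above would have $\St\le2$. By convexity, $\St>2$ holds also when the side on one of the lines is longer than $1$.

Take a linear functional $\xi$ of norm $1$ with $\xi(u)=1$. Choose $\theta>0$ with $\theta|\xi(v)|\le1/2$, and put $t_0=4+2|\xi(v)|$. For $\alpha,\beta=\pm1$ let
$$L_{\alpha\beta}=\bigl\{\alpha tu+\beta\bigl(\tfrac12+\theta\max(0,t-t_0)\bigr)v \mid t\ge\tfrac12\bigr\}.$$
Points with opposite $\beta$ are separated by the strip between the two lines, so they are more than $1$ apart. Points with opposite $\alpha$ and parameters $t,t'$ have $\xi$-values differing by at least $(t+t')/2-|\xi(v)|$. This is at least $2$ if $t\ge t_0$. Among points of three different broken lines, each has a companion with opposite $\alpha$. So it remains to consider pairs and triples in which all parameters are at most $t_0$. These lie on the two lines, where the required bounds were established above.
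\end{proof}

\begin{theorem}\label{th:metab}
BGLP in $S_{r,2}$ is NP-hard relative to every finite generating set.
\end{theorem}

\begin{proof}
Let $f(\CG)$ be the largest number of vertices of an induced forest in a graph $\CG$. It is NP-hard to decide whether $f(\CG)\ge j$ for connected $4$-regular planar graphs; this is the Feedback Vertex Set problem \cite[Theorem 1]{CF}. Such a graph can be drawn in polynomial time in a grid of polynomial size, with non-crossing grid paths as edges \cite{TT}.

\emph{The tile.} Scale the broken lines of Lemma \ref{le:junction} by a large factor and replace them by grid paths in $\Pi$ at bounded Hausdorff distance. This changes the scaled values of $\St$ by bounded amounts. We obtain paths $L_1,\dots,L_4$, numbered cyclically, and a positive integer multiple $p$ of $\|\bar x_1\|$ such that
\begin{equation}\label{eq:junction}
\St\ge p\ \text{ for two paths},\quad \St\ge2p\ \text{ for three},\quad q:=\St(L_1,\dots,L_4)<3p .
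\end{equation}
The paths diverge. So some square, the \emph{central site}, contains all pairs of points of different paths at distance at most $8p$. The unit ball is a rational polytope, so $p$ is rational. So is $q$, being the least value of finitely many rational linear programs.

For $i=1,2,3$ link $L_i$ to $L_{i+1}$ by a grid path across the sector between them, with a long horizontal segment in its middle. Delete from the middle of this segment an open \emph{gap} of length $p$, and count the two halves of the link as parts of $L_i$ and $L_{i+1}$. The sectors widen without bound, so we can place the links far from the central site and from each other, in such a way that new pairs of points of different $L_i$ at distance at most $8p$ occur only next to the gaps. Enclose these pairs in three further disjoint sites, each meeting two of the $L_i$.

Still farther out, cut off the four paths and lead them perpendicularly to the midpoints of the sides of a large square, keeping them more than $8p$ apart and otherwise far from its boundary. This square is the \emph{tile}. It does not depend on $\CG$.

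\emph{The graph $K$.} Enlarge the drawing of $\CG=(V,E)$ by a sufficiently large constant factor, and replace a square about each vertex by the tile. Translate the resulting grid graph $K$ so that it contains $0$. Its components $K_e$ correspond to the edges $e\in E$. The sites are disjoint, and two points of different components at distance at most $8p$ lie in a common site. We claim that
\begin{equation}\label{eq:con}
\con(K)=p(|E|-1)-(3p-q)f(\CG).
\end{equation}

Take an induced forest with $f$ vertices, and add a tree of length $q$ in the central site of each of them. The incidence graph of these vertices with $E$ has no cycles, so at most $|E|-3f$ components remain. Closing all gaps would make $K$ connected. Hence closing at most $|E|-3f-1$ gaps completes the joining. This proves the inequality $\le$.

Conversely, let $I\subseteq E$ with $|I|\ge2$, and consider a tree containing a chosen point of each $K_e$, $e\in I$. An $8p$-cluster of the chosen points is either a single point or lies in one site. So it has at most four points. If there are at least two clusters, the tree has length at least $4p$ in the $4p$-neighbourhood of each, hence at least $p|I|$ in total. If there is one cluster, we use (\ref{eq:junction}) or the width of a gap. In all cases the length is at least $p(|I|-1)$, unless $I$ is the set of four edges at a vertex, when it is at least $q$.

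Apply this to the trees of a minimal joining graph, with index sets as in (\ref{eq:hypertree}). Their incidence graph has no cycles. So the vertices giving exceptional sets are distinct and induce a forest in $\CG$. Now (\ref{eq:hypertree}) gives the inequality $\ge$ in (\ref{eq:con}).

\emph{The reduction.} Take $h$ as in Proposition \ref{pr:grid}, with $k$ so large that the error there is less than $(3p-q)/2$. A value of $k$ polynomial in $|V|$ suffices, so a word for $h$ can be written in polynomial time. By (\ref{eq:con}), $f(\CG)\ge j$ if and only if
$$l_Y(h)\le2k^4\bigl(\len(K)+p(|E|-1)-(3p-q)(j-\tfrac12)\bigr).$$
The right-hand side is a rational number computable in polynomial time.
\end{proof}

\subsection{Vertex covers and Steiner trees}

Let $\tau(\CG)$ be the least size of a vertex cover of $\CG=(V,E)$. By \cite{PY,ALMSS} there are constants $\Delta$ and $\delta>0$ such that, given a graph of maximum degree at most $\Delta$ and an integer $k$, it is NP-hard to distinguish $\tau\le k$ from $\tau\ge(1+\delta)k$. We may assume that $1\le|E|\le\Delta k$, since the other instances are trivial.

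Subdividing every edge twice makes the graph triangle-free, triples $|E|$, and increases $\tau$ by $|E|$. Put $s=4|E|+k\le(4\Delta+1)k$ and $\gamma_0=1+\delta/(4\Delta+1)$. Passing to the subdivided graph, we see that the following problem is NP-hard.

\medskip\noindent
{\bf The Gap Cover Problem (GCP):} Given a triangle-free graph $\CG=(V,E)$ and an integer $s\ge|E|\ge1$, distinguish the \emph{positive} case $|E|+\tau(\CG)\le s$ from the \emph{negative} case $|E|+\tau(\CG)\ge\gamma_0s$.

\medskip
In the Hamming cube of subsets of $V$, the number $|E|+\tau(\CG)$ is the Steiner length of $\{\emptyset\}\cup E$. Our cubes will lie in a group, and a tree may leave them. The next lemma shows that it gains nothing by doing so. The lemma reflects the injectivity of two-dimensional median complexes in the $\ell_1$ metric (compare \cite{Chepoi}), but we prove it directly.

\begin{lemma}\label{le:cover}
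Let $\CG=(V,E)$ be triangle-free. Let $\CT$ be a finite metric tree with points $o$ and $p_e$, $e\in E$. Suppose that these points are pairwise at distance at least $2$, and that $p_e$ and $p_{e'}$ are at distance at least $4$ whenever $e\cap e'=\emptyset$. Then $\CT$ has length at least $|E|+\tau(\CG)$.
\end{lemma}

\begin{proof}
For $z\in\CT$ put $\psi_e(z)=\max\{0,2-\mathrm{dist}(z,p_e)\}$. The edges $e$ with $\psi_e(z)>0$ meet pairwise. Since there are no triangles, they have a common vertex.

Let $\alpha\ge\beta$ be the two largest of the numbers $\psi_e(z)$, with $\beta=0$ if $|E|=1$. Let $\alpha$ be attained at the edge $uv$, where $u$ is the common vertex if $\beta>0$. Define
$$\Psi(z)=\frac{\alpha+\beta}{2}\,\mathbf 1_u+\frac{\alpha-\beta}{2}\,\mathbf 1_v\in\MR^V .$$
This does not depend on any choices: the formula is symmetric in $u,v$ when $\beta=0$, and does not involve $v$ when $\alpha=\beta$. We have $\Psi(o)=0$ and $\Psi(p_{uv})=\mathbf 1_u+\mathbf 1_v$.

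Subdivide $\CT$ into finitely many segments, with $o$ and the $p_e$ among the endpoints, so that inside each segment the functions $\psi_e$ are affine and keep their order and their signs. On each closed segment $\Psi$ is given by a single pair $u,v$. Its speed there in the $\ell_1$ norm is
$$\tfrac12|\alpha'+\beta'|+\tfrac12|\alpha'-\beta'|=\max\{|\alpha'|,|\beta'|\}\le1 .$$

For $\theta\in(0,1)$ let $S(z)\subseteq V$ be the set of coordinates of $\Psi(z)$ which exceed $\theta$. Averaging over $\theta$, we find a value for which
$$\sum_{[z,z']}|S(z)\,\triangle\,S(z')|\le\len(\CT),$$
where the sum is over the segments. For each segment, $S(z)$ and $S(z')$ are subsets of one edge. Connect them by a shortest path of the cube through subsets of that edge. The union of these paths is connected, has at most $\len(\CT)$ edges, and contains $\emptyset$ and all $e\in E$. In this union an edge of $\CG$ can be adjacent only to its two ends. So the singletons in the union form a vertex cover. Hence the union has at least $1+|E|+\tau(\CG)$ vertices, and the lemma follows.
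\end{proof}

\subsection{Hardness of approximation in $S_{r,d}$}

For commuting elements $g_1,\dots,g_m$ and $\nu\in\{0,\pm1\}^m$, write $g^\nu=\prod g_i^{\nu_i}$ and $|\nu|=\sum|\nu_i|$. The next proposition produces a cube whose scale depends on the answer to an instance of GCP.

\begin{proposition}\label{pr:cube}
Let $d\ge2$, let $Y$ be a finite generating set of $S_{r,d}$, and let $\eps\in(0,1)$. There is a polynomial time algorithm which, given an instance $(\CG,s)$ of GCP and positive integers $m,L$ in unary, outputs a rational number $t\ge L$ and words for commuting elements $h_1,\dots,h_m\in S_{r,d}$ such that for all $\nu\in\{0,\pm1\}^m$
\begin{align*}
l_Y(h^\nu)&\le(1+\eps)\,t\,|\nu| &&\text{in the positive case,}\\
l_Y(h^\nu)&\ge(1-\eps)\,\gamma_0^{\,d-2}\,t\,|\nu| &&\text{in the negative case.}
\end{align*}
\end{proposition}

\begin{proof}
We use induction on $d$, and assume that $\nu\ne0$.

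Let $d=2$. Here the instance is not used. Take the grid segments $K_i=\{i\}\times[0,M]\subset\Pi$ for $1\le i\le m$. Let $h_i$ be the product of the $a_p$ over $p\in k^4K_i\cap k^2\MZ^r$, and put $t=2k^4M\|\bar x_2\|$. The union $K$ of the $K_i$ with $\nu_i\ne0$ has $(M+1)|\nu|$ vertices, $\len(K)=M\|\bar x_2\|\,|\nu|$, and $\con(K)\le Cm$. By Proposition \ref{pr:grid},
$$\Bigl|\frac{l_Y(h^\nu)}{t\,|\nu|}-1\Bigr|\le C\Bigl(\frac1k+\frac mM\Bigr).$$
So it suffices to take $k=\lceil C/\eps\rceil$ and $M=k(m+L)$, with $C$ large.

Let $d\ge3$ and $\CG=(V,E)$. Put $\eta=\eps/4$ and $T=T(\eta)$. Apply the induction hypothesis to $G=S_{r,d-1}$ and the image of $Y$, with accuracy $\eta$. Ask for $m|V|$ commuting elements $g_{i,u}$, where $1\le i\le m$ and $u\in V$, and for a scale $t'\ge\max\{L,L_0\}$. Here $L_0>c_0$ is a large constant, depending only on $H$, $Y$ and $\eps$. Put
$$p_{i,uv}=g_{i,u}\,g_{i,v}\quad(uv\in E),\qquad h_i=\prod_{e\in E}a_{p_{i,e}},\qquad t=2st' .$$
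The $h_i$ commute, and words for them are computable in polynomial time. Let $P$ consist of $1$ and the points $p_{i,e}$ with $\nu_i\ne0$. The element $h^\nu$ has the form considered in Proposition \ref{pr:dots}, with $n=|E||\nu|\le s|\nu|$.

In the positive case take a minimum vertex cover. For each $i$ with $\nu_i\ne0$, connect $1$ to $g_{i,u}$ for all $u$ in the cover, and connect each $p_{i,e}$ to some $g_{i,u}$ with $u\in e$ in the cover. This takes at most $s|\nu|$ paths, each of length at most $(1+\eta)t'$. Hence
$$l_Y(h^\nu)\le2(1+\eta)t's|\nu|+Cs|\nu|\le(1+\eta+C/t')\,t\,|\nu| .$$

In the negative case put $\lambda=(1-\eta)\gamma_0^{\,d-3}t'$. The $g_{i,u}$ commute, so the quotient of any two of the listed points of $P$ has the form $g^{\nu'}$ with $|\nu'|\in\{2,4\}$. For $p_{i,e}$ and $p_{j,e'}$ we have $|\nu'|=4$ unless $i=j$ and $e\cap e'\ne\emptyset$. By the induction hypothesis the corresponding distance is at least $\lambda|\nu'|$. Therefore any tree in $\Gamma_Y$ containing $P$, with its path metric divided by $\lambda$, satisfies the hypotheses of Lemma \ref{le:cover} for the disjoint union of $|\nu|$ copies of $\CG$. It follows that
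$$\st(P)\ge\lambda\,|\nu|\,(|E|+\tau(\CG))\ge\lambda\gamma_0s|\nu| .$$
Since $2\lambda>c_0$, the second inequality of Proposition \ref{pr:dots} applies, and gives
$$(1+\eta)\,l_Y(h^\nu)\ge2\lambda\gamma_0s|\nu|-CTs|\nu|\ge(1-\eta-CT/t')\,\gamma_0^{\,d-2}\,t\,|\nu| .$$
Both required bounds hold once $L_0\ge CT/\eta$.
\end{proof}

\begin{theorem}\label{th:gap}
Let $1<\gamma<\gamma_0$ and $d\ge3$, and let $Y$ be a finite generating set of $S_{r,d}$. It is NP-hard to distinguish $l_Y(w)\le k$ from $l_Y(w)>\gamma^{d-2}k$. In particular, BGLP is NP-hard.
\end{theorem}

\begin{proof}
Choose a rational $\eps>0$ with $(1-\eps)\gamma_0^{d-2}>(1+\eps)\gamma^{d-2}$. Given an instance of GCP, apply Proposition \ref{pr:cube} with $m=L=1$. Output the word for $h_1$ and the integer $k=\lfloor(1+\eps)t\rfloor$.
\end{proof}

Theorems \ref{th:metab} and \ref{th:gap} complete the proof of the Main Theorem.

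\begin{remark}
By \cite{CC} one may take $\Delta=4$ and any $\delta<1/52$. Since $17\cdot52<1000$, the value $\gamma=1.001$ is admissible.
\end{remark}

\section{Open Problems}

Assume that P${}\ne{}$NP. Let $\alpha(r,d,Y)$ be the infimum of the factors within which geodesics in $S_{r,d}$ relative to $Y$ can be approximated in polynomial time. We have shown that
$$\gamma^{d-2}\le\alpha(r,d,Y)\le2^{d-2}.$$
This determines $\alpha$ for $d=2$. For $d\ge3$ it determines only the order of $\log\alpha$.

\begin{problem}
Does $\alpha(r,d,X)^{1/d}$ converge as $d\to\infty$? If so, is the limit smaller than $2$?
\end{problem}

\begin{problem}
Is $\alpha(r,d,Y)$ independent of $r$ and $Y$ for $d\ge3$?
\end{problem}

The degree of the polynomial in Algorithm \ref{al:approx} grows quickly as $\eps$ decreases.

\begin{problem}
Is there an approximation scheme for geodesics in $S_{r,2}$ which runs in nearly linear time for each fixed $\eps$?
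\end{problem}

\begin{thebibliography}{99}

\bibitem{Arora} S. Arora, \emph{Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems}, J. ACM 45 (1998), 753--782.

\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy, \emph{Proof verification and the hardness of approximation problems}, J. ACM 45 (1998), 501--555.

\bibitem{BZ} M. Brazil, M. Zachariasen, \emph{The uniform orientation Steiner tree problem is NP-hard}, Internat. J. Comput. Geom. Appl. 24 (2014), 87--105.

\bibitem{CKR} G. Calinescu, H. Karloff, Y. Rabani, \emph{Approximation algorithms for the 0-extension problem}, SIAM J. Comput. 34 (2005), 358--372.

\bibitem{CF} D. Cavallaro, T. Fluschnik, \emph{Feedback Vertex Set on Hamiltonian graphs}, Proc. WG 2021; arXiv:2104.05322.

\bibitem{Chepoi} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000), 125--179.

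\bibitem{CC} M. Chleb\'{\i}k, J. Chleb\'{\i}kov\'a, \emph{Complexity of approximating bounded variants of optimization problems}, Theoret. Comput. Sci. 354 (2006), 320--338.

\bibitem{DJS} W. Day, D. Johnson, D. Sankoff, \emph{The computational complexity of inferring rooted phylogenies by parsimony}, Math. Biosci. 81 (1986), 33--42.

\bibitem{DLS} C. Droms, J. Lewin, H. Servatius, \emph{The length of elements in free solvable groups}, Proc. Amer. Math. Soc. 119 (1993), 27--33.

\bibitem{ER} M. Elder, A. Rechnitzer, \emph{Some geodesic problems in groups}, Groups Complex. Cryptol. 2 (2010); arXiv:0907.3258.

\bibitem{FGK} H. Fleischmann, S. T. Gavva, Karthik C. S., \emph{On approximability of Steiner tree in $\ell_p$-metrics}, TheoretiCS (2025), Article 4; arXiv:2306.02189.

\bibitem{GGJ} M. Garey, R. Graham, D. Johnson, \emph{The complexity of computing Steiner minimal trees}, SIAM J. Appl. Math. 32 (1977), 835--859.

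\bibitem{GJ} M. Garey, D. Johnson, \emph{The rectilinear Steiner tree problem is NP-complete}, SIAM J. Appl. Math. 32 (1977), 826--834.

\bibitem{Gru} K. Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) 7 (1957), 29--62.

\bibitem{HM} D. Hochbaum, W. Maass, \emph{Approximation schemes for covering and packing problems in image processing and VLSI}, J. ACM 32 (1985), 130--136.

\bibitem{KM} O. Kharlampovich, A. Mohajeri Moghaddam, \emph{Approximation of geodesics in metabelian groups}, Internat. J. Algebra Comput. 22 (2012); arXiv:1106.4035.

\bibitem{MRUV} A. Myasnikov, V. Roman'kov, A. Ushakov, A. Vershik, \emph{The word and geodesic problems in free solvable groups}, Trans. Amer. Math. Soc. 362 (2010), 4655--4682.

\bibitem{PY} C. Papadimitriou, M. Yannakakis, \emph{Optimization, approximation, and complexity classes}, J. Comput. System Sci. 43 (1991), 425--440.

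\bibitem{Parry} W. Parry, \emph{Growth series of some wreath products}, Trans. Amer. Math. Soc. 331 (1992), 751--759.

\bibitem{Sale} A. Sale, \emph{Metric behaviour of the Magnus embedding}, arXiv:1202.5343.

\bibitem{TT} R. Tamassia, I. Tollis, \emph{Planar grid embedding in linear time}, IEEE Trans. Circuits Syst. 36 (1989), 1230--1234.

\bibitem{Trev} L. Trevisan, \emph{When Hamming meets Euclid: the approximability of geometric TSP and Steiner tree}, SIAM J. Comput. 30 (2000), 475--485.

\bibitem{Vas} S. Vassileva, \emph{The Magnus embedding is a quasi-isometry}, arXiv:1207.1830.

\bibitem{VD} A. Vershik, S. Dobrynin, \emph{Geometrical approach to the free solvable groups}, Internat. J. Algebra Comput. 15 (2005), 1243--1260.

\end{thebibliography}

\end{document}
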